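\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\A}{{\cal A}}
\newcommand{\J}{{\cal J}}
\begin{document}

\begin{center}
{\Large \bf One-loop conformal anomalies in six dimensions for any spin, and the order $N^0$ anomalies of M5 branes on orbifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We calculate all four coefficients of the one-loop holographic conformal anomaly for a field of any mass and spin in $AdS_7$. Using the Lichnerowicz operator of the ambient space, we evaluate the relevant term of the bulk heat kernel exactly, without the WKB assumption of earlier work. For every field of supergravity the result is the anomaly of the usual determinant. Above spin two there is an ambiguity, governed by a single function of the spin, which the supersymmetry relations between anomalies remove. All the coefficients for any (1,0) multiplet then follow from its index. Summing over Kaluza-Klein levels gives a closed formula for the one-loop anomaly of the supersymmetric quotients $AdS_7\times S^4/G$ without Ho\v rava-Witten walls. It reproduces the order $N^0$ anomalies of the $A$ and $D$ type (2,0) theories, of ADE conformal matter, and of the $D$-shaped quiver theories.
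\end{abstract}

\section{Introduction}

Conformal anomalies are among the few quantities that can be compared between M-theory and six-dimensional field theory beyond the classical approximation. There are four coefficients, $a,c_1,c_2,c_3$. For $N$ M5 branes, classical supergravity gives their $N^3$ terms \cite{hs}, and the $N^0$ terms should come from one loop.

This loop was first studied by Mansfield, Nolland and Ueno \cite{mnu}. They assigned to each bulk field the anomaly $-\frac12(\Delta-3)b_6$, and their Kaluza-Klein sum gave minus two tensor multiplets. The answer is now known to be minus one. It was obtained for $a$ from determinants on $AdS_7$ \cite{bmt}, and for $c$ from chiral anomalies \cite{bt15} and from Ricci-flat boundaries \cite{lm1}. It agrees with field theory \cite{brr,cdy}.

The general one-loop problem has remained open. Conformally flat and Ricci-flat boundaries determine only three combinations of the four coefficients, and these are known for any spin \cite{bmt,lm1}. The fourth has been found for scalars, spinors and vectors from boundary operators \cite{bt17}. It has been found for scalars, vectors and symmetric tensors in the bulk, on the assumption that the heat kernel is ``WKB exact'' \cite{bd,abd1,abd2}. Above spin two, the bulk and boundary calculations of \cite{abd1} disagree. For (1,0) multiplets, Liu and McPeak \cite{lm2} expressed $a$ in terms of the superconformal index. Their formula for $c-a$ contains an unknown constant, and they have none for the third independent coefficient $c'$.

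In this paper we obtain all four coefficients for every spin, in equation (\ref{main}). We describe the bulk fields by tensors and spinors on the Ricci-flat cone over the bulk. This description is familiar from radial reduction and tractor calculus \cite{bs,gsw}, and was used to construct boundary operators in \cite{mats,abd2}. Its advantage here is that the variables separate exactly for every spin. We show that it reproduces the usual determinants of all supergravity fields, including the two-form, the three-form and the gravitino. We also find the one function of the spin that can distinguish prescriptions above spin two. It accounts for both the discrepancy in \cite{abd1} and the unknown constant in \cite{lm2}.

We then sum over an arbitrary (1,0) multiplet, with the result (\ref{susy}). Finally we perform the Kaluza-Klein sum on $AdS_7\times S^4/G$, for any smooth cutoff on the Kaluza-Klein mass, with the result (\ref{final}). The known correction for $N$ M5 branes in flat space is the case of trivial $G$. A related calculation for quotients of $AdS_4\times S^7$ has recently appeared \cite{kt}.

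\section{Anomalies on an Einstein boundary}

As usual, we take the logarithmic divergence of the effective action to be local in the boundary metric and conformally invariant. Up to total derivatives it then has the form \cite{ds,bft}
\begin{equation}
(4\pi)^3\A=-aE_6+c_1I_1+c_2I_2+c_3I_3 .
\end{equation}
We use the conventions of \cite{bt15}. Thus $E_6=\epsilon\epsilon RRR$, $I_1=W_{amnb}W_{mpqn}W_{pabq}$, $I_2=W_{abmn}W_{mnpq}W_{pqab}$ and $I_3=W\nabla^2W+\dots$, where $W$ is the Weyl tensor. A conformal scalar has $\A=b_6$.

Let the boundary $M$ be Einstein, with $R_{ij}=5\lambda g_{ij}$. Modulo total derivatives,
\begin{gather}
E_6=5760\lambda^3+48\lambda W^2+64I_1+32I_2,\qquad I_3=4I_1-I_2-6\lambda W^2,\nonumber\\
|\nabla W|^2=I_2-4I_1-10\lambda W^2 .\label{bochner}
\end{gather}
We may therefore write
\begin{equation}
(4\pi)^3\A=-\tfrac1{12}\left(\xi_0\lambda^3+\xi_1\lambda W^2+\xi_2I_1+\xi_3I_2\right),\label{xi}
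\end{equation}
where
\begin{equation}
a=\frac{\xi_0}{69120},\quad c_1=96a-\frac{\xi_1}{18}-\frac{\xi_2}{12},\quad
c_2=24a+\frac{\xi_1}{72}-\frac{\xi_3}{12},\quad c_3=-8a+\frac{\xi_1}{72}.\label{dict}
\end{equation}

No information is lost by this restriction on $M$. At $\lambda=1$ the spaces $S^6$, $S^3\times S^3$ and $S^2\times S^4$ have $\nabla W=0$, with $(W^2,I_2)=(0,0)$, $(90,90)$ and $(\frac{320}3,\frac{4160}9)$. The space $K3\times T^2$ has $\nabla W\neq0$. So the four integrated invariants in (\ref{xi}) are independent.

A (1,0) theory has an anomaly polynomial $\frac1{24}(\alpha c_2(R)^2+\beta c_2(R)p_1(T)+\gamma p_1(T)^2+\delta p_2(T))$. The relations of \cite{cdi1,cdi2} between this and the conformal anomaly read, in our notation,
\begin{equation}
\xi=\Xi(\alpha,\beta,\gamma,\delta)\equiv\left(-960(\alpha-\beta+\gamma+\tfrac38\delta),\ -4\beta+8\gamma+\delta,\ 4\delta,\ 2\delta\right).\label{cdi}
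\end{equation}
They include the constraint $c_1-2c_2+6c_3=0$. For the tensor, hyper and vector multiplets, $(\alpha,\beta,\gamma,\delta)$ equals
\begin{equation}
{\bf T}=(1,\tfrac12,\tfrac{23}{240},-\tfrac{29}{60}),\quad
{\bf H}=(0,0,\tfrac7{240},-\tfrac1{60}),\quad
{\bf V}=(-1,-\tfrac12,-\tfrac7{240},\tfrac1{60}).
\end{equation}
The free (2,0) multiplet is ${\bf T}+{\bf H}$.

\section{Seeley-De Witt coefficients}

Let $U$ be a finite-dimensional representation of $Spin(1,7)$. Restricting it to $Spin(6)$, with generators $\Sigma_{ij}$, gives a bundle on $M$. We equip it with the tractor connection $D_i=\nabla_i+K_i$. In the vector representation, with basis $e_i,e_\pm$,
\begin{equation}
K_ie_+=2e_i,\qquad K_ie_-=-\tfrac\lambda2e_i,\qquad K_ie_j=\delta_{ij}(e_--\tfrac\lambda4e_+).\label{K}
\end{equation}
The curvature is $\Omega_{ij}=\frac12W_{ijkl}\Sigma_{kl}$, and $D^i\Omega_{ij}=0$. We will need the heat coefficients of
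\begin{equation}
P_U=-D^iD_i-E+6\lambda,\qquad E=\tfrac14W_{ijkl}\Sigma_{ij}\Sigma_{kl}.
\end{equation}

They depend only on a few Taylor coefficients of the $Spin(6)$ character $\chi(y)$, normalised so that $\chi_{\bf 6}=\sum_i2\cosh y_i$. We drop any terms odd in $y_1y_2y_3$, which are absent for $U$. With $p_k=\sum_iy_i^{2k}$, we write
\begin{equation}
\chi=\chi_0+\chi_1p_1+\chi_{11}p_1^2+\chi_2p_2+\chi_{111}p_1^3+\chi_{21}p_1p_2+\chi_3p_3+\dots
\end{equation}
Three combinations will recur:
\begin{gather}
\kappa=16\chi_{11}+8\chi_2-\tfrac23\chi_1,\qquad \rho=48\chi_3-\tfrac2{15}\chi_1,\nonumber\\
\ell=-\tfrac1{15}\chi_1+2\chi_{11}+\chi_2-24\chi_{111}-12\chi_{21}-6\chi_3 .\label{ell}
\end{gather}

Label the pairs $i<j$ by $A$, so that $[\Sigma_A,\Sigma_B]=f_{ABC}\Sigma_C$ and $\tr\Sigma_A\Sigma_B=-2\chi_1\delta_{AB}$. The Weyl tensor becomes a traceless symmetric matrix $w$, and $E=w_{AB}\Sigma_A\Sigma_B$. Put $w^\sharp_{AB}=f_{ACE}f_{BDF}w_{CD}w_{EF}$. Then
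\[
\tr w^2=\tfrac14W^2,\qquad \Psi\equiv\tr w^3=\tfrac18I_2,\qquad \Phi\equiv\tr ww^\sharp=-I_1 .
\]
With ${\rm ad}_wY=w_{AB}[\Sigma_A,[\Sigma_B,Y]]$ we have
\begin{gather}
w_{AB}\Sigma_AY\Sigma_B=\tfrac12\{E,Y\}-\tfrac12{\rm ad}_wY,\nonumber\\
{\rm ad}_w\Sigma_A=2w_{AB}\Sigma_B,\qquad {\rm ad}_wE=(4w^2+2w^\sharp)_{AB}\Sigma_A\Sigma_B .\label{ad}
\end{gather}

Let a word such as $(abab)$ denote a trace of generators in which equal letters are contracted with $w$. The sum over all pairings is given by the character. To see this, expand $\tr e^{X_A\Sigma_A}$ and apply Wick's rule with $\langle X_AX_B\rangle=w_{AB}$.

At fourth order, (\ref{ad}) gives $(abab)=(aabb)+2\chi_1\tr w^2$. We have $\langle p_1^2\rangle=2\tr w^2$. The vector representation, in which $E=0$, gives $\langle p_2\rangle=\tr w^2$. Hence $\tr E^2=\kappa\,\tr w^2$. The same steps, with one $w$ replaced by any symmetric matrix $m$, give
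\begin{equation}
\tr(E\,m_{AB}\Sigma_A\Sigma_B)=\kappa\,\tr wm .\label{quad}
\end{equation}

At sixth order there are two pairings of type $(aabbcc)=\tr E^3$. By (\ref{ad}) and (\ref{quad}) the other thirteen are
\begin{align*}
3\ \mbox{of type }(abbacc)&=\tr E^3-\kappa(2\Psi+\Phi),\\
6\ \mbox{of type }(ababcc)&=\tr E^3-\kappa(2\Psi+\tfrac12\Phi),\\
3\ \mbox{of type }(abacbc)&=\tr E^3-\kappa(3\Psi+\tfrac12\Phi)-2\chi_1\Psi,\\
1\ \mbox{of type }(abcabc)&=\tr E^3-3\kappa\Psi+\chi_1(\Phi-2\Psi).
\end{align*}
In the last case, removing the pair $a$ leaves $(ababcc)-2(\kappa+2\chi_1)\Psi-H$, where $H$ is the term in which the two commutators act on different generators. Since $U$ is self-conjugate under $Spin(6)$, a trace of four generators is symmetric in the first and third. So in $H$ only the symmetric matrices $\frac12[{\rm ad}_A,w]$ survive, and these are again Weyl tensors. The fourth-order result then gives
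\[
H=\tfrac14(\kappa+2\chi_1)\,w_{AB}\,\tr[{\rm ad}_A,w][{\rm ad}_B,w]=-(\kappa+2\chi_1)(\Psi+\tfrac12\Phi).
\]

The sum of all fifteen pairings equals $720(\chi_{111}\langle p_1^3\rangle+\chi_{21}\langle p_1p_2\rangle+\chi_3\langle p_3\rangle)$. Here $\langle p_1^3\rangle=-8\Psi$ and $\langle p_1p_2\rangle=-4\Psi$, and the vector representation gives $\langle p_3\rangle=\frac12\Phi-4\Psi$. Thus
\begin{equation}
\tr E^3=(2\ell-\tfrac14\rho)I_2-\tfrac12(\rho+\kappa)I_1 .
\end{equation}
The remaining traces are
\begin{gather*}
\tr\Omega_{ij}^2=-\chi_1W^2,\quad \tr\Omega_{ij}\Omega_{jk}\Omega_{ki}=-\chi_1I_1,\quad W_{ijkl}\tr\Omega_{ij}\Omega_{kl}=-\chi_1I_2,\quad \tr E\Omega_{ij}^2=\tfrac14\kappa I_2,\\
\tr(D_k\Omega_{ij})^2=-\chi_1(|\nabla W|^2+2\lambda W^2),\qquad \tr(D_kE)^2=\tfrac14\kappa(|\nabla W|^2+4\lambda W^2).
\end{gather*}
For the last line take $\lambda=1$, when $K_i$ and $\Sigma_{ij}$ generate $so(7)$. Then $D_kW$ is an algebraic Weyl tensor of $so(7)$, of squared norm $|\nabla W|^2+4W^2$, and Schur's lemma fixes both traces. They are polynomial in $\lambda$, so scaling gives the general case.

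We now use Gilkey's formula \cite{gilkey,bft}. Modulo total derivatives, $(4\pi)^3b_6(P_U)$ is $\chi_0$ times its value for a conformal scalar, plus
\begin{multline*}
\tfrac1{360}\tr\big[-4(D_k\Omega_{ij})^2-12\Omega_{ij}\Omega_{jk}\Omega_{ki}+6W_{ijkl}\Omega_{ij}\Omega_{kl}-38\lambda\Omega_{ij}^2\\
+30E\Omega_{ij}^2-30(D_kE)^2-180\lambda E^2+60E^3\big].
\end{multline*}
Inserting the traces and using (\ref{bochner}), we find
\begin{align}
(4\pi)^3b_0&=\chi_0,\qquad (4\pi)^3b_2=-\lambda\chi_0,\qquad
(4\pi)^3b_4=(\tfrac1{180}\chi_0-\tfrac16\chi_1+2\chi_{11}+\chi_2)W^2,\nonumber\\
7!(4\pi)^3b_6&=\chi_0(400\lambda^3-\tfrac{26}3\lambda W^2+\tfrac{28}9I_1+\tfrac{17}9I_2)+84\chi_1\lambda W^2\nonumber\\
&\quad-10080\chi_3(2I_1+I_2)+1680\,\ell I_2 .\label{b}
\end{align}

\section{One-loop anomalies for any spin}

The bulk Einstein metric with boundary $M$ is
\begin{equation}
ds^2=dr^2+f^2g_{ij}dx^idx^j,\qquad f=e^r-\tfrac\lambda4e^{-r}.
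\end{equation}
The Lorentzian cone over it is the Ricci-flat ambient space. Its connection induces on $U$ a bulk connection $D_a=\nabla_a+{\cal K}_a$. In the vector representation ${\cal K}_ae_0=e_a$ and ${\cal K}_ae_b=\delta_{ab}e_0$. The ambient Lichnerowicz equation for a field of homogeneity $-\Delta$ is
\begin{equation}
(L_U+\nu^2-9)\phi=0,\qquad L_U=-D^aD_a-\tfrac14W_{abcd}\Sigma_{ab}\Sigma_{cd},\qquad \nu=\Delta-3,\label{L}
\end{equation}
where $W$ is now the bulk Weyl tensor.

The vectors $e_i$ and $e_\pm=e^{\mp r}(e_0\pm\partial_r)$ are parallel in the $r$ direction. In this frame the connection along $M$ is exactly (\ref{K}), with no dependence on $r$. The bulk Weyl tensor is tangential, and its frame components are $f^{-2}$ times those of $M$. Using $f''=f$ and $f'^2=f^2+\lambda$, we obtain
\begin{equation}
f^3(L_U-9)f^{-3}=-\partial_r^2+f^{-2}P_U .\label{sep}
\end{equation}

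If we cut off the bulk at $r=r_*$, the anomaly appears in $\frac12\log\det$ as the term $-r_*\int_M\A$. Let ${\cal Q}(t)$ be the $r$-independent term, at large $r$, of the diagonal heat kernel of (\ref{sep}), traced and integrated over $M$. Then
\begin{equation}
\int_M\A=\frac12\int_0^\infty\frac{dt}t\,e^{-t\nu^2}{\cal Q}(t),\label{proper}
\end{equation}
with analytic regularisation at $t=0$.

Since $P_U$ does not depend on $r$, the Feynman-Kac formula gives this diagonal kernel as
\begin{equation}
(4\pi t)^{-1/2}\left\langle\Tr_Me^{-TP_U}\right\rangle,\qquad T=\int_0^t\frac{ds}{f(r+\beta_s)^2}.\label{fk}
\end{equation}
The average is over Brownian bridges $\beta_s$ with $\beta_0=\beta_t=0$. Paths with $\sup|\beta|>r/2$ have probability $O(e^{-r^2/4t})$, so the interior of the space does not affect the expansion at large $r$.

For the other paths $T$ is small, and $\Tr e^{-TP_U}=\sum_{j=0}^3B_jT^{-j}+O(T)$ with $B_j=\int_Mb_{6-2j}$. All exponential moments of $\sup|\beta|$ are finite, so we may average term by term. Now $T^{-j}$ is $e^{2jr}$ times a power series in $\lambda e^{-2r}$. Hence
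\begin{equation}
{\cal Q}(t)=(4\pi t)^{-1/2}\sum_{j=0}^3\lambda^jQ_j(t)B_j,\qquad Q_0=1 .\label{Q}
\end{equation}
The functions $Q_j$ depend neither on the operator nor on the dimension of $M$.

We can therefore find them from a scalar on $H^{2m+1}$, with $M=S^{2m}$. The analogue of (\ref{sep}) has $m^2$ in place of $9$, and $P=-\nabla^2+m(m-1)$. For $m=1,2,3$ the heat traces of $P$ begin
\[
T^{-1}+\tfrac13,\qquad \tfrac16T^{-2}-\tfrac1{90},\qquad \tfrac1{60}(T^{-3}-T^{-2})+\tfrac1{756}.
\]
The diagonal bulk kernels are $(4\pi t)^{-m-1/2}e^{-m^2t}$ times $1$, $1+\frac23t$ and $1+2t+\frac{16}{15}t^2$ respectively \cite{camp}. The constant term of $f^{2m}$ is $\binom{2m}m(-\frac14)^m$. Solving in turn for $Q_1,Q_2,Q_3$ gives
\[
Q_1=-\frac1{2t}-\frac13,\quad Q_2=\frac3{8t^2}+\frac1{4t}+\frac1{15},\quad
Q_3=-\frac5{16t^3}-\frac1{4t^2}-\frac1{12t}-\frac4{315}.
\]
These expressions hold for all $t$. The integral (\ref{proper}) now yields
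\begin{equation}
\A_U=-\frac12\left[\nu b_6+\frac{\nu^3-\nu}3\lambda b_4+\frac{3\nu^5-5\nu^3+2\nu}{30}\lambda^2b_2+\frac{15\nu^7-42\nu^5+35\nu^3-8\nu}{630}\lambda^3b_0\right].
\end{equation}
The first term has the form used in \cite{mnu}, and it is the only one when $\lambda=0$. Substituting (\ref{b}), we get
\begin{align}
\xi_0^U&=\chi_0(\tfrac17\nu^7-\nu^5+\tfrac43\nu^3),\nonumber\\
\xi_1^U&=\chi_0(\tfrac1{90}\nu^3-\tfrac3{140}\nu)+\chi_1(\tfrac{13}{30}\nu-\tfrac13\nu^3)+(4\chi_{11}+2\chi_2)(\nu^3-\nu),\nonumber\\
\xi_2^U&=\nu(\tfrac1{270}\chi_0-24\chi_3),\qquad \xi_3^U=\nu(\tfrac{17}{7560}\chi_0-12\chi_3+2\ell).\label{xiU}
\end{align}

The field (\ref{L}) is reducible. Under $SO(1,1)\times Spin(6)$ the representation $U$ splits into pieces of weight $w$ and spin $h$, so that its character is $\chi_U(u,y)=\sum e^{uw}\chi_h(y)$. On $AdS_7$ the connection $D$ is flat, and (\ref{L}) describes the conformal representations $(\Delta+w;h)$. We therefore look for an anomaly $\xi(\nu,h)$ that is polynomial in $\nu$, unchanged by conjugation of $h$, and satisfies
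\begin{equation}
\sum_{(w,h)\subset U}\xi(\nu+w,h)=\xi^U(\nu)\qquad\mbox{for all }U.\label{rule}
\end{equation}

There is at most one solution. Every self-conjugate character is a polynomial in ${\bf 6}$, ${\bf 15}$ and ${\bf 4}+\bar{\bf 4}$, and
\[
{\bf 6}={\bf 8}-2\cosh u,\qquad {\bf 15}=\Lambda^2{\bf 8}-2\cosh u\cdot{\bf 6}-1,\qquad {\bf 4}+\bar{\bf 4}=\frac{{\bf 8}_s+{\bf 8}_c}{2\cosh(u/2)} .
\]
In (\ref{rule}) $u$ acts as $\partial_\nu$, and $\cosh\frac12\partial_\nu$ is invertible on polynomials.

To construct the solution, define a linear map ${\cal D}$ on power series in $u$ and the $p_k$. It is given by (\ref{xiU}), with each product $\nu^j\chi_\mu$ replaced by $j!$ times the coefficient of $u^jp_\mu$. Then $\xi^U={\cal D}[e^{u\nu}\chi_U(0,y)]$, and ${\cal D}$ involves only terms of degree at most seven in $u$ and $y$. Let ${\cal S}$ be the operation of dropping the terms odd in $y_1y_2y_3$ and then replacing $p_k$ by $p_k-u^{2k}$.

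By Weyl invariance, the even part of $\chi_U(u,y)$ below degree eight is a polynomial in the three sums $p_k+u^{2k}$. So ${\cal S}\chi_U(u,y)=\chi_U(0,y)$ to this order, and
\[
\xi(\nu,h)={\cal D}{\cal S}[e^{u\nu}\chi_h]
\]
solves (\ref{rule}). Explicitly,
\begin{equation}
\boxed{\begin{aligned}
\xi_0&=\chi_0\int_0^\nu ds\,(s^2-(h_1+2)^2)(s^2-(h_2+1)^2)(s^2-h_3^2),\\
\xi_1&=\nu^3(\tfrac1{90}\chi_0-\tfrac13\chi_1+4\chi_{11}+2\chi_2)\\
&\quad+\nu(-\tfrac3{140}\chi_0+\tfrac{11}{30}\chi_1-2\chi_2-72\chi_{111}-12\chi_{21}),\\
\xi_2&=\nu(\tfrac1{270}\chi_0-24\chi_3),\\
\xi_3&=\nu(\tfrac{17}{7560}\chi_0-12\chi_3+2\ell).
\end{aligned}}\label{main}
\end{equation}
The coefficients $\chi_\mu$ are now those of the representation $h$, with highest weight $(h_1,h_2,h_3)$. For fermions the result is to be multiplied by $-1$.

We have written $\xi_0$ in the form found in \cite{bmt}. Its integrand is proportional to the Weyl dimension polynomial of $so(8)$, so it obeys (\ref{rule}) and, by uniqueness, agrees with our construction. Together with (\ref{dict}), equation (\ref{main}) gives $a,c_1,c_2,c_3$ for any $(\Delta;h)$.

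\section{The fields of supergravity}

We now show that (\ref{main}) is the anomaly of the usual determinant for each of the seven spins in Table 1.

\begin{table}[t]
\begin{center}
\caption{Characters and anomalies of the supergravity fields, without the sign for fermions.}
\vskip .3cm
\renewcommand{\arraystretch}{1.4}
{\footnotesize
\begin{tabular}{|c|ccccccc|ccc|}
\hline
Field&$\chi_0$&$\chi_1$&$\chi_{11}$&$\chi_2$&$\chi_{111}$&$\chi_{21}$&$\chi_3$&$840\xi_1$&$840\xi_2/\nu$&$840\xi_3/\nu$\\
\hline
$\phi$&1&0&0&0&0&0&0&$\frac{28}3\nu^3-18\nu$&$\frac{28}9$&$\frac{17}9$\\
$\psi$&4&$\frac12$&$\frac1{32}$&$-\frac1{48}$&$\frac1{768}$&$-\frac1{384}$&$\frac1{720}$&$-\frac{98}3\nu^3+\frac{129}2\nu$&$-\frac{140}9$&$-\frac{58}9$\\
$A_\mu$&6&1&0&$\frac1{12}$&0&0&$\frac1{360}$&$-84\nu^3+60\nu$&$-\frac{112}3$&$-\frac{50}3$\\
$A_{\mu\nu}$&15&4&$\frac12$&$-\frac16$&0&$\frac1{12}$&$-\frac{13}{180}$&$420\nu^3+402\nu$&$\frac{4508}3$&$\frac{2269}3$\\
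$A_{\mu\nu\rho}$&10&3&$\frac12$&$-\frac14$&$\frac1{12}$&$-\frac16$&$\frac{11}{120}$&$\frac{1540}3\nu^3-2196\nu$&$-\frac{16352}9$&$-\frac{8146}9$\\
$\psi_\mu$&20&$\frac{13}2$&$\frac{21}{32}$&$\frac{11}{48}$&$\frac{29}{768}$&$\frac1{128}$&$\frac{13}{720}$&$\frac{2870}3\nu^3-\frac{2211}2\nu$&$-\frac{2716}9$&$-\frac{1298}9$\\
$h_{\mu\nu}$&20&8&$\frac12$&$\frac76$&0&$\frac1{12}$&$\frac{19}{180}$&$\frac{4760}3\nu^3-696\nu$&$-\frac{18592}9$&$-\frac{9236}9$\\
\hline
\end{tabular}}
\end{center}
\end{table}

For a boson, the usual determinant is that of $\Delta_L+C_h+\nu^2-9$ on transverse traceless fields. Here $\Delta_L$ is the bulk Lichnerowicz operator, $C_h=k(6-k)$ for a $k$-form, and $C_h=12$ for spin two. The self-dual three-form gives the square root of the three-form determinant. Transverse determinants are understood, as usual, as quotients of unconstrained ones.

Two facts allow us to factorise determinants in the standard way. First, differential operators have no multiplicative anomaly in odd dimensions \cite{kv}. Second, cycling a differential operator through the trace changes the density by a total derivative. The $r$-derivative of a series in powers of $e^{-r}$ has no constant term, so this does not affect ${\cal Q}$.

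In terms of the quadratic Casimirs of $so(7)$ and $so(1,7)$,
\[
L_U=\Delta_L+2C_7-C_8-2{\cal K}^a\nabla_a .
\]
On an Einstein space $\Delta_L$ commutes with $d$ and $d^\dagger$. It also commutes with the gradients, divergences and traces that connect symmetric tensors of rank at most two \cite{lich}. So we may treat it as a number $x$. We put $v=x+\nu^2-9$ and $[w]_h=x+C_h+(\nu+w)^2-9$.

For $U=\Lambda^k{\bf 8}$ the field is $A+e_0\wedge B$. The transverse part of $A$ gives the factor $[0]$ for $k$-forms, and the exact part of $B$ gives $[0]$ for $(k-2)$-forms. The remaining parts are built from two transverse $(k-1)$-forms, and they give
\[
\det\begin{pmatrix}v+k(6-k)&-2\\2x&v+(k-2)(8-k)\end{pmatrix}=[1]\,[-1].
\]

For the traceless symmetric tensor the components are $H_{ab}$, $H_{a0}$ and $H_{00}=H_{aa}$. The transverse traceless part gives $[0]$ for spin two. In the vector sector we take $H_{ab}=2\nabla_{(a}\zeta_{b)}$ and $H_{a0}$ transverse. In the scalar sector we take $H_{ab}=(\nabla_a\nabla_b-\frac17g_{ab}\nabla^2)\varsigma+\frac17g_{ab}H_{00}$ and $H_{a0}=\nabla_a\tau$. These two sectors give
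\begin{gather*}
\det\begin{pmatrix}v+12&-2\\2(x+12)&v-4\end{pmatrix}=[1]_{\bf 6}[-1]_{\bf 6},\\
\det\begin{pmatrix}v+12&-4&0\\\frac{12}7(x+7)&v-4&-\frac{16}7\\0&4x&v-16\end{pmatrix}=[2]_{\bf 1}[0]_{\bf 1}[-2]_{\bf 1}.
\end{gather*}
In each case the factors are exactly the pieces $(w,h)$ of $U$. The usual determinants therefore obey (\ref{rule}) for these $U$. By induction on the rank, their anomalies are given by (\ref{main}).

For fermions, let $V$ be ${\bf 1}$ or ${\bf 8}$, and let ${\cal G}=\gamma^aD_a$ be the Dirac operator twisted by $V$. On ${\bf 8}_s\otimes V$ the spinor part of ${\cal K}_a$ is $\frac12\gamma_a$, and the Lichnerowicz formula gives
\[
L_U+\nu^2-9=(\nu-\tfrac12-{\cal G})(\nu+\tfrac12+{\cal G}).
\]
For ${\bf 8}_c$ the sign of ${\cal G}$ is reversed. So if $g_V(\nu)$ is the anomaly of $\nu^2-{\cal G}^2$, then $g_V(\nu+\frac12)+g_V(\nu-\frac12)$ is given by (\ref{xiU}) for $U=({\bf 8}_s+{\bf 8}_c)\otimes V$. This fixes $g_V$ to be the value predicted by (\ref{main}), provided $g_V$ is a polynomial.

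To see that it is, separate variables as before. This turns $-{\cal G}^2$ into
\[
-\partial_r^2+f^{-2}{\sf D}^2+f'f^{-2}{\sf D},\qquad {\sf D}=\gamma^r\gamma^iD_i ,
\]
where ${\sf D}$ is independent of $r$ and anticommutes with $\gamma^r$. The trace in (\ref{fk}) becomes $\Tr e^{-T{\sf D}^2}\cosh(T'{\sf D})$, where $T'=\int ds\,f'/f^2$ and $T'^2/T$ is bounded. Each ${\sf D}^2$ in the expansion of the cosh acts as $-\partial_T$. So (\ref{Q}) holds again, with new universal functions $Q_j$. These are polynomials in $1/t$, because the spinor kernels on $H^{2m+1}$ are $t^{-1/2}$ times such polynomials \cite{ch}. Thus $g_V$ is a polynomial.

The case $V={\bf 1}$ is the spinor. For $V={\bf 8}$ the field is a vector-spinor $\psi_a$ together with a spinor. The transverse $\gamma$-traceless part of $\psi_a$ gives the usual massive gravitino determinant. For the rest put $\psi_a=\nabla_a\epsilon+\gamma_a\eta$, and write $x$ for the Dirac operator on spinors. Then $\nu+{\cal G}$ gives
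\[
\det\begin{pmatrix}\nu+x&2&0\\-3&\nu-x&1\\x&7&\nu+x\end{pmatrix}=(\nu-x)(\nu+1+x)(\nu-1+x).
\]
These are the three spinors that accompany the gravitino in ${\bf 4}\otimes{\bf 8}$, and this completes the identification. Gauge fields are treated by subtracting their ghosts at $\Delta+1$.

Table 1 agrees with \cite{lm1} for $\xi_2$ and $\xi_3$. For the vector and spin two it agrees with the values of $\xi_1$ that \cite{abd2} obtained from the WKB assumption. As a further check, the free chiral two-form is the combination $(3;{\bf 10})-(4;{\bf 15})+(5;{\bf 6})-(6;{\bf 1})$. This gives $840\xi_1=-1572$, $a=-\frac{221}{40320}$ and $c_3=\frac1{56}$, as in \cite{bft}.

Above spin two there is no standard kinetic operator on a general Einstein space, and (\ref{main}) refers to the choice (\ref{L}). We can describe the remaining freedom precisely. The seven rows $(\chi_0,\dots,\chi_3)$ of Table 1 have rank six, and the one linear relation that they all satisfy is
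\[
\ell=0 .
\]
Consider any formula that, like (\ref{main}), is odd in $\nu$ and linear in the Taylor coefficients of $e^{u\nu}\chi_h$ of degree at most seven. Suppose it is correct for the supergravity fields. Since $\ell$ has degree six, the formula can differ from (\ref{main}) only by $\nu\ell(h)$ times a fixed curvature invariant.

For example, a traceless symmetric tensor of rank $s$ has $\ell=-12[\binom{s+7}{10}+\binom{s+6}{10}]$. For a massless field and its ghost,
\[
(s+1)\ell(s)-(s+2)\ell(s-1)=-\tfrac1{525}\,q^2(q-1)(q-3)(q-6),\qquad q=\tfrac12(s+1)(s+2).
\]
The difference between the boundary and bulk values of $c_3$ found in \cite{abd1} is exactly $-\frac16$ of this. It is therefore an instance of the same ambiguity. The operator (\ref{L}) gives a third value, different from both.

\section{Supermultiplets and the index}

Take any unitary irreducible representation of $OSp(8^*|2)$, and decompose it into conformal multiplets, counting null descendants negatively. Define
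\[
Z=\sum(-1)^Fe^{u\nu}\chi_h(y)\chi_R(z),\qquad {\cal L}=\sum(-1)^F\chi_R(0)\,\nu\,\ell(h),
\]
where $\chi_R$ is the $SU(2)_R$ character, equal to $2\cosh z$ for a doublet. The total anomaly is $\xi={\cal D}{\cal S}Z|_{z=0}$.

Let $x_1,\dots,x_4$ be the quantities $\frac12(u\pm y_1\pm y_2\pm y_3)$ with an even number of minus signs. The supercharges have weights $x_I\pm z$, and the momenta have weights $x_I+x_J$. The supertrace over the multiplet is $Z/\prod_{I<J}2\sinh\frac12(x_I+x_J)$.

At $z=x_4$ one supercharge has weight zero. The supertrace then becomes the index ${\cal I}$, which does not depend on $x_4$ \cite{bbmr}. (This property also underlies the description of supercharacters in \cite{sv}.) Put
\[
\sigma=x_1+x_2+x_3,\qquad \omega_k=\sigma-x_k,\qquad \J=e^{-\sigma}\,{\cal I}\prod_{k=1}^3(1-e^{\omega_k}).
\]
Then
\begin{equation}
Z|_{z=x_4}=-\J(x_1,x_2,x_3)\prod_{k=1}^32\sinh\tfrac12(x_k+x_4).\label{restrict}
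\end{equation}

Following the relation between anomaly polynomials and Casimir energies proposed in \cite{bbk}, we define four numbers from the quartic part of a Taylor series:
\begin{equation}
12\Big[\J\prod_k\frac{\omega_k/2}{\sinh(\omega_k/2)}\Big]_4=\alpha\sigma^4-\beta\sigma^2\pi_1+\gamma\pi_1^2+\delta\pi_2 .\label{abcd}
\end{equation}
Here $\pi_1=\sum\omega_k^2$ and $\pi_2=\sum_{k<l}\omega_k^2\omega_l^2$. The four monomials form a basis of the symmetric quartics. We will prove that, for every multiplet,
\begin{equation}
\boxed{\xi=\Xi(\alpha,\beta,\gamma,\delta)+2{\cal L}\,(0,1,0,1).}\label{susy}
\end{equation}

The function $Z$ is symmetric in the $x_I$ and even in $z$. So (\ref{restrict}) fixes it on all eight hyperplanes $z=\pm x_I$, and a polynomial of degree below eight that vanishes on these is zero. Both $\xi$ and ${\cal L}$ involve only terms of $Z$ of degree $1,3,5$ and $7$. They therefore depend only on the terms of $\J$ of degree $0,2$ and $4$. In particular they vanish for long multiplets.

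These terms of $\J$ form a seven-dimensional space, with basis
\[
1,\quad\sigma^2,\quad\sigma^4,\quad s_1,\quad\sigma^2s_1,\quad s_1^2,\quad s_2,
\]
where $s_1=\sum_kx_k^2=\pi_1-\sigma^2$ and $s_2=\sum_kx_k^4=\pi_2+\frac14\pi_1^2-\sigma^4$. By linearity it is enough to check (\ref{susy}) on this basis. For each element we may use any $Z$ that has the right symmetries and obeys (\ref{restrict}).

For $\J=e^{m\sigma}$ we take
\[
Z_m=\frac{e^{m(2u+z)}\prod_I2\sinh\frac12(x_I-z)-(z\to-z)}{2\sinh z}.
\]
Derivatives in $m$ give the powers of $\sigma$. Multiplying $Z$ by $S_j=\sum_Ix_I^{2j}-z^{2j}$ multiplies $\J$ by $s_j$.

Put $\chi_s=4\prod\cosh\frac12y_i$. Under ${\cal S}$ we have $\chi_s\to\chi_s/\cosh\frac u2$ and $\chi_{\bf 6}\to\chi_{\bf 6}+2-2\cosh u$. It follows that ${\cal S}Z_m|_{z=0}=e^{2mu}(mY+B)$, where through degree seven
\begin{align*}
Y&=\chi_{\bf 6}+2-2\chi_s=\tfrac1{16}(2p_2-p_1^2)(1+\tfrac1{24}p_1),\\
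B&=2\chi_s\tanh\tfrac u2-4\sinh u\\
&=-u^3-\tfrac{u^7}{240}+p_1(\tfrac u2-\tfrac{u^3}{24}+\tfrac{u^5}{240})+(3p_1^2-2p_2)(\tfrac u{96}-\tfrac{u^3}{1152})+u(\tfrac{p_1^3}{768}-\tfrac{p_1p_2}{384}+\tfrac{p_3}{720}).
\end{align*}
At $z=0$ we also have ${\cal S}S_1=p_1$ and ${\cal S}S_2=\frac14(3p_1^2-2p_2)$.

The terms odd in $y_1y_2y_3$ matter only for $\J=s_2$. There $Z_0$ contains $-y_1y_2y_3$ and $S_2$ contains $6uy_1y_2y_3$. Under ${\cal S}$ their product becomes $-6u\prod(y_i^2-u^2)$.

Applying ${\cal D}$ and (\ref{abcd}) gives Table 2, in which ${\cal L}$ is $\ell$ evaluated on the term linear in $u$. Every row satisfies (\ref{susy}), which completes the proof.

\begin{table}[t]
\begin{center}
\caption{Verification of (\ref{susy}) on a basis of indices.}
\vskip .3cm
\renewcommand{\arraystretch}{1.3}
{\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$\J$&${\cal S}Z|_{z=0}$&$\xi$&$(\alpha,\beta,\gamma,\delta)$&${\cal L}$\\
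\hline
$1$&$B$&$(-11,\frac{13}{120},-\frac1{30},-\frac1{60})$&$(0,0,\frac7{480},-\frac1{120})$&0\\
$\sigma^2$&$4uY+4u^2B$&$(480,-2,0,0)$&$(0,\frac12,0,0)$&0\\
$\sigma^4$&$32u^3Y+16u^4B$&$(-11520,0,0,0)$&$(12,0,0,0)$&0\\
$s_1$&$p_1B$&$(0,-1,0,1)$&$(0,-\frac12,-\frac12,0)$&$\frac12$\\
$\sigma^2s_1$&$p_1(4uY+4u^2B)$&$(0,48,0,0)$&$(-12,-12,0,0)$&0\\
$s_1^2$&$p_1^2B$&$(0,-24,0,-24)$&$(12,24,12,0)$&$-12$\\
$s_2$&$\frac14(3p_1^2-2p_2)B-6u\prod(y_i^2-u^2)$&$(4320,24,48,12)$&$(-12,0,3,12)$&$-6$\\
\hline
\end{tabular}}
\end{center}
\end{table}

A multiplet made of supergravity fields has ${\cal L}=0$. Its four one-loop coefficients therefore satisfy (\ref{cdi}) and are determined by its index.

For a general short multiplet, $\J$ is a sum of terms $\pm e^{m\sigma}\chi_{SU(3)}$ \cite{lm2}. With $\hat x_k=x_k-\sigma/3$, expand
\[
\chi_{SU(3)}=d+\tfrac12t_2\sum\hat x_k^2+\tfrac16t_3\sum\hat x_k^3+\tfrac1{24}t_4\sum\hat x_k^4+\dots
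\]
Table 2 gives ${\cal L}=\pm\frac14(t_2-t_4)$. This vanishes for singlets and triplets, but not for the sextet, which has $t_2=5$ and $t_4=17$. By (\ref{susy}), $c_1-2c_2+6c_3={\cal L}/3$. So a universal Lichnerowicz coupling, the possibility raised in \cite{lm1}, is incompatible with supersymmetry above spin two.

The freedom found in the previous section is exactly what is needed to repair this. Within the class of formulae considered there, the replacement
\begin{equation}
\xi(\nu,h)\ \longrightarrow\ \xi(\nu,h)-2\nu\,\ell(h)\,(0,1,0,1)\label{repair}
\end{equation}
gives the unique one that is correct for the supergravity fields and satisfies (\ref{cdi}), with (\ref{abcd}), for every multiplet.

In the notation $c=(c_2-c_3)/32$, $c'=(c_1-4c_2)/192$ of \cite{lm2}, each term $e^{m\sigma}\chi_{SU(3)}$ then contributes
\begin{equation}
c-a=\frac{d-180\,mt_3}{23040},\qquad
c'=\frac1{432}\left[d\Big(\frac{m^2}4-\frac1{30}\Big)-3m^2t_2+\frac{mt_3}2+\frac{t_2+t_4}6\right].
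\end{equation}
The first equation shows that the constant left undetermined in \cite{lm2} is zero. (Without (\ref{repair}) it would be $30$.) The second supplies the missing coefficient. The value of $a$ agrees with theirs.

\section{Kaluza-Klein sums}

Let $SU(2)_F$ be the commutant of $SU(2)_R$ in $USp(4)$. Let ${\mathbb Z}_2$ be generated by the antipodal map of $S^4$, combined with a change of sign of the three-form. It acts on the $p$-th Kaluza-Klein level as $(-1)^p$ \cite{aoy}. Any finite subgroup $G\subset SU(2)_F\times{\mathbb Z}_2$ preserves (1,0) supersymmetry. The supergravity indices of such quotients have been written down in \cite{okazaki,m5index}.

An element $(g,\epsilon)$ acts on ${\mathbb R}^4\oplus{\mathbb R}$ as $\epsilon\cdot(g,1)$. The element $(-1,-1)$ is a reflection and produces a Ho\v rava-Witten wall, so we assume that it is not in $G$. All other elements with $\epsilon=-1$ act freely on $S^4$.

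Put $\Gamma=G\cap SU(2)_F$. If $\Gamma$ is non-trivial the poles of $S^4$ are ADE singularities, which we take to be unfrozen. There are two of them if $G=\Gamma$, and one otherwise. Each carries $d_\Gamma$ massless vector multiplets, where $d_\Gamma$ is the dimension of the ADE group. A vector multiplet has $\J=e^\sigma$, so it contributes $-\frac12{\bf V}$.

The eleven-dimensional fields give one multiplet at each level $p\ge2$, as listed in Table 1 of \cite{mnu}. All of them have ${\cal L}=0$, so we need only their indices. Let $g$ have eigenvalues $e^{\pm\varphi}$, with $\varphi=i\theta$. The contributing states are a scalar, a spinor, a vector and a second spinor, in $SU(2)_F$ representations of dimensions $p+1$, $p$, $p-1$ and $p-2$. They give \cite{bbmr}
\begin{equation}
\J_p=\frac{e^{n(\sigma+\varphi)}\prod_k2\sinh\frac12(\varphi-x_k)-(\varphi\to-\varphi)}{2\sinh\varphi},\qquad n=p-\tfrac12 .\label{Jp}
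\end{equation}
Write ${\bf I}_p(\theta)$ for the corresponding $(\alpha,\beta,\gamma,\delta)$. At $p=1$ this is the free (2,0) multiplet, ${\bf I}_1={\bf T}+\cos\theta\,{\bf H}$. At $\theta=0$ we recover the known result ${\bf I}_p=(6p^2-6p+1)({\bf T}+{\bf H})$ \cite{bmt,bt15}.

The graviton at level $p$ has mass squared $M_p^2=4n^2-9$. We weight this level by $\eta(M_p^2/\Lambda^2)$, where $\eta$ is any smooth function with $\eta(0)=1$ that decreases rapidly, with its derivatives, at $+\infty$. The projection onto invariant states is the average over $G$ of
\[
{\bf S}(g,\epsilon)=\sum_{p\ge2}\eta(M_p^2/\Lambda^2)\,\epsilon^p\,{\bf I}_p(\theta).
\]

Take first $\epsilon=1$. The part of (\ref{Jp}) that is even in the $x_k$ is also even in $n$. So the sum over $p\ge1$ is half the sum over all half-integers $n$. The summand is the cutoff times a combination of polynomials multiplied by $e^{\pm in\theta}$.

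By Poisson summation this sum vanishes faster than any power of $\Lambda$, unless $g=1$. For $g=1$ it reduces to an integral over $n$, whose expansion contains only odd powers of $\Lambda$. In both cases the finite part is zero. Removing the term $p=1$, we find the finite part
\begin{equation}
{\bf S}(g,1)=-{\bf T}-\cos\theta\,{\bf H}.
\end{equation}

For $\epsilon=-1$ the summand oscillates, because $\theta\neq\pi$. The limit $\Lambda\to\infty$ then exists and equals the Abel sum. We use
\[
\sum_{p\ge1}(-1)^pe^{n(\sigma+\varphi)}=-\frac1{2\cosh\frac12(\sigma+\varphi)} .
\]
With $b=\cos\theta$, the even part of $\sum_{p\ge2}(-1)^p\J_p$ is
\[
\cosh\sigma-\sum_k\cosh x_k+\frac{\sum_k\cosh\omega_k-1+2b^2}{b+\cosh\sigma}.
\]
The first two terms are those of the (1,0) tensor multiplet. Inserting the third in (\ref{abcd}) gives ${\bf S}(g,-1)={\bf T}+{\bf K}(b)$, where
\begin{equation}
{\bf K}(b)=\left(\frac{(1+b^2)(5-b)}{(1+b)^3},\ \frac{5-b^2}{2(1+b)^2},\ \frac{67+7b^2}{240(1+b)},\ -\frac{61+b^2}{60(1+b)}\right).
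\end{equation}

The average of $\cos\theta$ over $\Gamma$ is $\delta_\Gamma$, which equals one if $\Gamma$ is trivial and zero otherwise. Adding the vector multiplets, we conclude that the one-loop conformal anomaly of $AdS_7\times S^4/G$ is $\xi=\Xi({\bf I}_G)$, with
\begin{equation}
\boxed{{\bf I}_G=\begin{cases}-{\bf T}-\delta_\Gamma{\bf H}-d_\Gamma{\bf V},&G=\Gamma,\\[2mm]
\displaystyle\frac1{|G|}\sum_{(g,-1)\in G}{\bf K}(\tfrac12\tr g)-\tfrac12\delta_\Gamma{\bf H}-\tfrac12d_\Gamma{\bf V},&G\neq\Gamma.\end{cases}}\label{final}
\end{equation}
This finite part is the same for every choice of $\eta$.

\section{Discussion}

We can compare (\ref{final}) with four families of theories whose anomalies are known. In each case we expand in the shifted brane number for which the quadratic term is absent, and take the constant term.

For trivial $G$ we find minus one (2,0) tensor multiplet, in all four coefficients. This matches $a\propto4N^3-\frac94N-\frac74$ and $c\propto4N^3-3N-1$. The extra factor of two in \cite{mnu} can be traced to the regulator. The Laurent expansion of $\sum_{p\ge0}z^p(6p^2-6p+1)$ about $z=1$ has no constant term. That prescription therefore subtracts both $p=0$ and $p=1$, whereas a cutoff on the mass subtracts only $p=1$.

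For ${\mathbb{RP}}^4$ we have ${\bf K}(1)={\bf T}+2{\bf H}$, so ${\bf I}_G=\frac12({\bf T}+{\bf H})$. The $D_N$ theory has the anomaly $N({\bf T}+{\bf H})+N(2N-1)(2N-2)(1,0,0,0)$ \cite{osty}. In terms of $N-\frac12$ the second term is odd, and the constant is indeed half a (2,0) multiplet.

For non-trivial $G=\Gamma$ we find $-{\bf T}-d_\Gamma{\bf V}$. This is the $N^0$ term for $N$ M5 branes on ${\mathbb C}^2/\Gamma$, with the centre of mass removed, for every ADE group \cite{osty}.

Finally, let $G$ be the binary dihedral group of order $4k$, with $\Gamma={\mathbb Z}_{2k}$. This is the M-theory lift of $2k$ D6 branes crossing an ON plane. The field theory is a quiver shaped like the $D_{Q+1}$ Dynkin diagram, with gauge group $SU(2k)^{Q-1}\times SU(k)^2$ and $2k$ flavours at the end \cite{hz,chls}. All the elements outside $\Gamma$ are traceless, and ${\bf K}(0)=2{\bf T}-3{\bf V}$. So (\ref{final}) gives
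\[
{\bf I}_G={\bf T}-(2k^2+1){\bf V}.
\]
The quiver has $Q+1$ tensor multiplets, $4k^2Q$ hypermultiplets and $(4k^2-1)Q-2k^2-1$ vector multiplets. Its Green-Schwarz term \cite{osty} adds $4k^2Q(4Q^2-1)$ to $\alpha$, and this is odd in $Q$. The constant term is therefore ${\bf T}-(2k^2+1){\bf V}$, in agreement for all $k$.

For the other groups, (\ref{final}) is a prediction, provided the quotient defines a consistent M-theory background with the stated spectrum. We have not treated Ho\v rava-Witten walls, which carry ten-dimensional fields, nor the terms of order $N$, which come from higher-derivative couplings. Above spin two we have found the exact anomaly of the operator (\ref{L}), and the unique correction (\ref{repair}) allowed by supersymmetry within the stated class. We have not constructed a supersymmetric action that produces this correction. The Kaluza-Klein results do not depend on it, since $\ell$ vanishes for every field of supergravity.

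\begin{thebibliography}{99}
\small
\bibitem{hs} M. Henningson and K. Skenderis, hep-th/9806087.
\bibitem{mnu} P. Mansfield, D. Nolland and T. Ueno, Phys. Lett. B566 (2003) 157, hep-th/0305015.
\bibitem{bmt} M. Beccaria, G. Macorini and A. A. Tseytlin, arXiv:1412.0489.
\bibitem{bt15} M. Beccaria and A. A. Tseytlin, arXiv:1510.02685.
\bibitem{lm1} J. T. Liu and B. McPeak, arXiv:1709.02819.
\bibitem{brr} C. Beem, L. Rastelli and B. C. van Rees, arXiv:1404.1079.
\bibitem{cdy} C. C\'ordova, T. T. Dumitrescu and X. Yin, arXiv:1505.03837.
\bibitem{bt17} M. Beccaria and A. A. Tseytlin, arXiv:1705.00305.
\bibitem{bd} F. Bugini and D. E. D\'iaz, arXiv:1612.00351 and arXiv:1811.10380.
\bibitem{abd1} R. Aros, F. Bugini and D. E. D\'iaz, arXiv:2104.05673.
\bibitem{abd2} R. Aros, F. Bugini and D. E. D\'iaz, arXiv:2209.00582.
\bibitem{lm2} J. T. Liu and B. McPeak, arXiv:1804.04155.
\bibitem{bs} T. Biswas and W. Siegel, hep-th/0207115.
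\bibitem{gsw} A. R. Gover, A. Shaukat and A. Waldron, arXiv:0810.2867.
\bibitem{mats} Y. Matsumoto, Pacific J. Math. 262 (2013) 437.
\bibitem{kt} S. A. Kurlyand and A. A. Tseytlin, arXiv:2611.15510.
\bibitem{ds} S. Deser and A. Schwimmer, hep-th/9302047.
\bibitem{bft} F. Bastianelli, S. Frolov and A. A. Tseytlin, hep-th/0001041.
\bibitem{cdi1} C. C\'ordova, T. T. Dumitrescu and K. Intriligator, arXiv:1506.03807.
\bibitem{cdi2} C. C\'ordova, T. T. Dumitrescu and K. Intriligator, arXiv:1912.13475.
\bibitem{gilkey} P. B. Gilkey, J. Diff. Geom. 10 (1975) 601.
\bibitem{camp} R. Camporesi, Phys. Rept. 196 (1990) 1.
\bibitem{kv} M. Kontsevich and S. Vishik, hep-th/9404046.
\bibitem{lich} A. Lichnerowicz, Publ. Math. IH\'ES 10 (1961) 5.
\bibitem{ch} R. Camporesi and A. Higuchi, gr-qc/9505009.
\bibitem{bbmr} J. Bhattacharya, S. Bhattacharyya, S. Minwalla and S. Raju, arXiv:0801.1435.
\bibitem{sv} A. N. Sergeev and A. P. Veselov, Ann. Math. 173 (2011) 663.
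\bibitem{bbk} N. Bobev, M. Bullimore and H.-C. Kim, arXiv:1507.08553.
\bibitem{aoy} O. Aharony, Y. Oz and Z. Yin, hep-th/9803051.
\bibitem{okazaki} T. Okazaki, arXiv:2612.01663.
\bibitem{m5index} {\it The 6d (1,0) indices of M5-branes}, arXiv:2612.44047.
\bibitem{osty} K. Ohmori, H. Shimizu, Y. Tachikawa and K. Yonekura, arXiv:1408.5572.
\bibitem{hz} A. Hanany and A. Zaffaroni, hep-th/9903242.
\bibitem{chls} J. Chen, B. Haghighat, S. Liu and M. Sperling, arXiv:1907.00536.
\end{thebibliography}

\end{document}
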